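\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\tg{\tilde{\mathfrak{g}}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fosp{\mathfrak{osp}}
\newcommand\bsp{\mathbf{sp}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\eps{\varepsilon}
\newcommand\tw[1]{\langle #1\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
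\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable bounded modules at infinity]{An elementary classification of
integrable bounded weight modules of Lie superalgebras at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calixto--Penkov classification of integrable bounded
simple weight modules over the classical Lie superalgebras at infinity. It uses
neither the corresponding classification for Lie algebras nor any computation of
extensions. For $\fsl(\infty|1)$ it produces a family of modules that must be added
to the original list. We also recover the semisimplicity theorem of Calixto and Penkov.
\end{abstract}

\maketitle

\section{Introduction}

The simple bounded weight modules of the Lie algebras $\fsl(\infty)$, $\fo(\infty)$
and $\fsp(\infty)$ were determined by Grantcharov and Penkov \cite{GP20}. In
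\cite{CP20}, Calixto and Penkov classified the integrable ones over the classical Lie
superalgebras at infinity. In type $A$ they found Schur powers and direct limits of
symmetric and exterior powers, and for $\fq(\infty)$ they found tensor modules. In the
remaining cases only the trivial and natural modules occur.

The proof in \cite{CP20} restricts a module to the even part and applies \cite{GP20}
together with a semisimplicity theorem from \cite{PS11}. In type $A$ it then
establishes local simplicity by means of the weight diagram description of extensions
in \cite{MS11}. The other families are treated one at a time, using Kac modules and
the finite-dimensionality criteria of \cite{Kac78}. Later, Grantcharov, Penkov and
Serganova \cite{GPS22} classified all simple bounded weight modules of
$\fsl(\infty|\infty)$ and of the orthosymplectic superalgebras, integrable or not.
Their method is based on annihilators and on Weyl and Clifford superalgebras.

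We prove the classification of \cite{CP20} without these tools, from three short
lemmas. A count of standard tableaux shows that a highest weight of a bounded module
has long runs of equal marks (Lemma~\ref{lem:gl}). We choose the Borel subalgebra so
that an odd root changes sign when two equal marks are interchanged, and this forces
the highest weight to vanish on its coroot (Lemma~\ref{lem:sign}). This choice is the
main point of the paper. Finally, a simple module can be recognized from one weight
space (Lemma~\ref{lem:rec}), so that local simplicity becomes a consequence of the
classification and is no longer a step towards it. Beyond basic highest weight theory
we quote only the classical results on tensor powers of the natural module.

Several ingredients are borrowed. The two multiplicity estimates behind
Lemma~\ref{lem:gl} also appear in \cite[Section~1]{GPS22}; see \cite{GP20, BOS14} for
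related results. The stabilization argument in Lemma~\ref{lem:rec} is that of
\cite[Lemma~4.2]{GP20}. The test \eqref{eq:test} underlies odd reflections and the
support arguments of \cite{CP20}, and the use of the odd Cartan subalgebra of
$\fq(\infty)$ also follows \cite{CP20}.

For $\fsl(\infty|1)$ the list in \cite[Theorem~5.9]{CP20} turns out to be incomplete.
Theorem~\ref{thm:A} gives the full list, and Remark~\ref{rem:compare} identifies the
missing modules.

Section~\ref{sec:prel} fixes the setting, and Sections~\ref{sec:gl}
and~\ref{sec:general} contain the three lemmas. The classification
(Theorems~\ref{thm:A}, \ref{thm:q} and~\ref{thm:rest}) occupies
Section~\ref{sec:class}. In Section~\ref{sec:cat} we deduce the semisimplicity theorem
\cite[Theorem~6.1]{CP20}. We do not describe the blocks for $\fq(\infty)$ and
$\fsl(\infty|1)$, the two superalgebras which that theorem excludes.

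\medskip
\paragraph{\textbf{Notation}} The ground field is $\C$. Modules are $\Z_2$-graded,
homomorphisms are even, $\Pi$ is the change of parity, and $\dim$ is the total
dimension. We write $\bU(\cdot)$ for the enveloping algebra and $c^{(k)}$ for $k$
copies of $c$. References to \cite{CP20} use the numbering of the arXiv version.

\section{Preliminaries}\label{sec:prel}

Let $\g$ be a Lie superalgebra from the first column of the following table, where
$1\le k,m\le\infty$. It is convenient to enlarge $\g$ to $\tg=\bigcup_n\g(n)$.
\begin{center}
\begin{tabular}{llll}
\toprule
$\g$ & $\tg$ & $\g(n)$ & summand of $\g(n)_{\bar0}$\\
\midrule
$\fsl(\infty|m)$ & $\fgl(\infty|m)$ & $\fgl(n|m_n)$ & $\fgl(n)$\\
$\fosp_B(\infty|2k)$ & $\g$ & $\fosp(2n+1|2k_n)$ & $\fo(2n+1)$\\
$\fosp_D(\infty|2k)$ & $\g$ & $\fosp(2n|2k_n)$ & $\fo(2n)$\\
$\fosp(m|\infty)$, $m<\infty$ & $\g$ & $\fosp(m|2n)$ & $\fsp(2n)$\\
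$\bsp(\infty)$ & $\fp(\infty)$ & $\fp(n)$ & $\fgl(n)$\\
$\fq(\infty)$ & $\g$ & $\fq(n)$ & $\fgl(n)$\\
\bottomrule
\end{tabular}
\end{center}
Here $m_n=m$ and $k_n=k$ if these numbers are finite, and $m_n=n-1$ and $k_n=n$
otherwise. The superalgebra $\fp(n)$ is periplectic, and $\bsp(\infty)$ is the derived
superalgebra of $\fp(\infty)$. The table covers all cases considered in \cite{CP20}.

Let $\fh=\bigcup\fh(n)$ be the diagonal subalgebra of $\tg_{\bar0}$, and let
$Q=\bigcup Q_n$ be the root lattice. We denote by $\eps_1,\dots,\eps_n$ the standard
coordinates of the summand in the last column, and by $\delta_1,\delta_2,\dots$ the
other coordinates, if there are any. For a weight
$\lambda=\sum\lambda_i\eps_i+\sum\lambda'_j\delta_j$, the numbers $\lambda_i$ are its
\emph{$\eps$-marks} and the numbers $\lambda'_j$ are its \emph{$\delta$-marks}. In every
case $\g(n)_{\bar0}$ contains a copy of $\fgl(n)$, with root vectors $E_{ij}$ of
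weights $\eps_i-\eps_j$. Hence the support of a finite-dimensional $\g(n)$-module is
stable under the group $S_n$ permuting the $\eps_i$. The natural module is
$\bV=\bigcup\bV_n$.

\subsection{Weight modules and twists}
A weight module $M=\bigoplus M^\lambda$ is \emph{bounded} if $\dim M^\lambda\le d$ for
some $d\geq 1$ and all $\lambda$. It is \emph{integrable} if each element of $\g$ acts
locally finitely.

The superalgebra $\fgl(\infty|m)$ has the character $\chi=\sum\eps_i-\sum\delta_j$, and
$\fp(\infty)$ has the character $\chi=\sum\eps_i$. Put $\chi=0$ in the other cases. The
modules $M\tw c:=M\otimes\C_{c\chi}$, $c\in\C$, are the \emph{twists} of $M$. A weight
of $\g$ lifts to a weight of $\tg$, uniquely up to $\C\chi$, and $Q\cap\C\chi=0$. Let
$M$ be a weight $\g$-module whose support lies in one coset of $Q$, for instance a
simple one. Lifting this coset makes $M$ a weight $\tg$-module, uniquely up to a twist,
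with the same weight spaces and submodules. We may therefore work with $\tg$-modules
up to twist.

For $\lambda\in\Supp M$ put
\[
M_n:=\bU(\g(n))M^\lambda .
\]
The weights of $M_n$ lie in $\lambda+Q_n$, so they are separated by $\fh(n)$. If $M$ is
integrable and $\dim M^\lambda<\infty$, then $\dim M_n<\infty$ by the PBW theorem. We
call a finite-dimensional weight module \emph{$d$-bounded} if its weight spaces have
dimension at most $d$. Thus, if $M$ is integrable and bounded by $d$, all subquotients
of $M_n$ are $d$-bounded. Given $d$, we call $n$ \emph{large} if
\[
n=2p\quad\text{with}\quad p\ge(d+1)^2 .
\]

We say that $M$ is \emph{locally simple} if it is the union of an increasing chain of
simple $\g(n)$-submodules, $n\gg0$. Such a module is simple. If
$\dim M^\lambda<\infty$, then $M_n$ is the $n$-th member of the chain for $n\gg0$.

\subsection{Highest weights}
We specify a Borel subalgebra of $\g(n)$ by real numbers $\phi(\eps_i)$ and
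$\phi(\delta_j)$ such that $\phi$ vanishes on no root, and we always take
$\phi(\eps_1)>\dots>\phi(\eps_n)$. We evaluate $\phi$ on a weight through the real
parts of its marks. A finite-dimensional simple module has a unique weight maximizing
$\phi$. This \emph{highest weight} determines the module up to $\Pi$.

Suppose that $\g\neq\fq(\infty)$ and that $\pm\alpha$ are roots, with root vectors
$X_{\pm\alpha}$. Put $h_\alpha=[X_\alpha,X_{-\alpha}]$. For a weight $\eta$ of any weight
module we clearly have:
\begin{equation}\label{eq:test}
\text{if neither $\eta+\alpha$ nor $\eta-\alpha$ is a weight, then $\eta(h_\alpha)=0$.}
\end{equation}
Up to a nonzero factor, $\eta(h_{\eps_i-\delta_j})=\eta_i+\eta'_j$. For $i\ne j$, again up
to a nonzero factor, $\eta(h_{\eps_i+\eps_j})$ equals $\eta_i+\eta_j$ in the
orthosymplectic case and $\eta_i-\eta_j$ for $\fp(n)$.

\subsection{Tensor modules}
Let $\g(n)$ be $\fgl(n|m_n)$ or $\fq(n)$. Let $\mu$ be a partition of $r$ with at most
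$n$ parts, assumed distinct in the case of $\fq(n)$. By \cite{Ser84, BR87} (see also
\cite[Chapter~3]{CW12}), the module $\bV_n^{\otimes r}$ is semisimple and contains a
simple module $S^\mu\bV_n$ of highest weight $\sum\mu_i\eps_i$ for the standard order,
in which the $\eps_i$ precede the $\delta_j$. Its highest weight space remains singular
when $n$ grows, so by semisimplicity it generates a locally simple submodule
$S^\mu\bV=\bigcup S^\mu\bV_n$ of $\bV^{\otimes r}$. This module is integrable, and it
is bounded by $2^rr!$.

In both cases $\tg$ has an automorphism $\sigma$ which preserves each $\g(n)$, acts by
$-1$ on $\fh$, and turns $\bV_n$ into $\bV_n^*$. It is minus the supertranspose for
$\fgl(\infty|m)$, and $(A,B)\mapsto(-A^t,\sqrt{-1}\,B^t)$ for $\fq(\infty)$. We write
$M^\sigma$ for the pullback of $M$ under $\sigma$, and we set
$S^\mu\bV_*:=(S^\mu\bV)^\sigma$ and $S^\mu\bV_n^*:=(S^\mu\bV_n)^\sigma$.

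\section{Bounded modules of $\fgl(n)$}\label{sec:gl}

For $\nu=(\nu_1,\dots,\nu_n)$ put $\nu^*=(-\nu_n,\dots,-\nu_1)$.

\begin{lem}\label{lem:gl}
Let $n\ge d(d+1)$, and let $\nu$ be the highest weight of a $d$-bounded simple
$\fgl(n)$-module $L(\nu)$. After a constant is added to all its marks, $\nu$ or $\nu^*$
is a partition whose diagram is a row, is a column of height at most $n/2$, or lies in
a $d\times d$ square.
\end{lem}

\begin{proof}
Normalize $\nu_n=0$ and assume $\nu\neq0$. Let $a$ and $b$ be the least and the greatest
heights of the columns of $\nu$. Passing to $\nu^*$ replaces each height $h$ by $n-h$,
so we may assume that $a+b\le n$. We may also assume that $b\ge2$ and that $\nu$ has at
least two columns.

Let $\eta$ be a diagram with $|\eta|\le n$ formed by $w\geq 2$ of the columns of $\nu$,
one of them of height $b$. We have $L(\nu)\subseteq L(\eta)\otimes L(\nu-\eta)$.
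Projecting the second factor to its highest weight line commutes with the lowering
operators, and so maps $L(\nu)$ onto $L(\eta)$, shifting all weights by the same amount.
Hence $L(\eta)$ is $d$-bounded. The multiplicity of the weight
$(1^{(|\eta|)},0,\dots,0)$ in $L(\eta)$ is the number of standard tableaux of shape
$\eta$. This is at least the corresponding number for the hook formed by the first row
and the first column of $\eta$. Therefore
\[
d\ \ge\ \binom{w+b-2}{w-1}\ \ge\ w+b-2 .
\]
Taking two columns, of heights $a$ and $b$, we get $b\le d$. If $\nu$ had more than $d$
columns, we could take $w=d+1$, since then $|\eta|\le d(d+1)\le n$. This would violate
the inequality.
\end{proof}

Let $n$ be large and let $\lambda$ be the highest weight of a $d$-bounded simple
$\g(n)$-module. A highest weight vector generates a $d$-bounded simple $\fgl(n)$-module,
so the lemma applies to $\nu=(\lambda_1,\dots,\lambda_n)$. In particular,
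\begin{equation}\label{eq:runs}
\lambda_1-\lambda_n\le1,\qquad\text{or}\qquad\lambda_{d+1}=\dots=\lambda_n,
\qquad\text{or}\qquad\lambda_1=\dots=\lambda_{n-d}.
\end{equation}

\section{Two general lemmas}\label{sec:general}

\begin{lem}\label{lem:sign}
Let $\g\ne\fq(\infty)$, let $\lambda$ be the highest weight of a finite-dimensional
simple $\g(n)$-module, and let $s\in S_n$ fix $\lambda$. If $\pm\beta$ are roots and
$\phi(\beta)>0>\phi(s\beta)$, then $\lambda(h_\beta)=0$.
\end{lem}

\begin{proof}
Both $\lambda+\beta$ and $s(\lambda-\beta)=\lambda-s\beta$ are higher than $\lambda$.
Hence neither $\lambda+\beta$ nor $\lambda-\beta$ is a weight, and \eqref{eq:test}
applies.
\end{proof}

Let $\bU^0=\bigcup\bU^0_n$, where $\bU^0_n$ is the zero weight space of $\bU(\g(n))$.
For the next lemma and for Section~\ref{sec:class} we fix an integrable simple weight
$\tg$-module $M$ bounded by $d$, a weight $\lambda\in\Supp M$, and a simple quotient
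$L_n$ of $M_n$ for each $n$. Since $L_n$ is generated by the image of $M^\lambda$, the
restriction of $\lambda$ to $\fh(n)$ is a weight of $L_n$.

\begin{lem}\label{lem:rec}
Let $Y$ be a simple weight $\tg$-module with $0<\dim Y^\lambda<\infty$, and put
$Y_n=\bU(\g(n))Y^\lambda$. If $L_n\cong Y_n$ for infinitely many $n$, then $M\cong Y$.
\end{lem}

\begin{proof}
The $\bU^0$-modules $M^\lambda$ and $Y^\lambda$ are simple. Choose $n$ such that
$L_n\cong Y_n$ and such that $\bU^0_n$ and $\bU^0$ have the same image in the
finite-dimensional algebra $\End(M^\lambda\oplus Y^\lambda)$. The map
$M_n\to L_n\cong Y_n$ restricts to a surjection $f\colon M^\lambda\to Y^\lambda$ of
$\bU^0_n$-modules. By the choice of $n$, it is an isomorphism of $\bU^0$-modules. The
submodule of $M\oplus Y$ generated by the graph of $f$ has this graph as its
$\lambda$-weight space. It therefore contains neither $M$ nor $Y$, and so it projects
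isomorphically onto both.
\end{proof}

If $L_n\cong Y_n$ holds only up to $\Pi$, we apply the lemma to $Y$ or to $\Pi Y$.

\section{Classification results}\label{sec:class}

\subsection{Type $A$}
Let $\g=\fsl(\infty|m)$ with $1\le m\le\infty$.

\subsection*{The modules $S_\xi\bV$, $\Lambda_\xi\bV$ and $F_\xi$}
Take supercommuting variables $x_u$, one for each coordinate $u=\eps_i,\delta_j$, and let
the matrix units act as the operators $x_u\,\partial/\partial x_w$. A monomial $x^\eta$
then has weight $\eta$. We use three kinds of \emph{admissible} exponents $\eta$:
\begin{center}
\begin{tabular}{lccll}
\toprule
kind & $x_{\eps_i}$ & $x_{\delta_j}$ & $\eps$-marks & $\delta$-marks\\
\midrule
$S$ & even & odd & in $\Z_{\ge0}$ & in $\{0,1\}$\\
$\Lambda$ & odd & even & in $\{0,1\}$ & in $\Z_{\ge0}$\\
$F$ (only for $m=1$) & odd & even & in $\{0,1\}$ & in $\C\setminus\Z$\\
\bottomrule
\end{tabular}
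\end{center}
The admissible monomials of degree $a$ in the variables of $\g(n)$ span a
finite-dimensional $\g(n)$-module. Up to $\Pi$ it is $S^a\bV_n$ or $\Lambda^a\bV_n$ for
the first two kinds, and we call it $F^a_n$ for the third. It is simple: its weight
spaces are one-dimensional, and we can pass from any monomial to any other by
repeatedly lowering an exponent that is too large and raising one that is too small.

Let $\xi\in\fh^*$ be admissible, and let $a_n$ be the sum of the marks of
$\xi|_{\fh(n)}$. We embed the $\g(n)$-module of degree $a_n$ in the $\g(n+1)$-module of
degree $a_{n+1}$ by multiplying on the right by the new variables, with the exponents
prescribed by $\xi$. Parities are shifted so that the vector of weight $\xi$ is even.
According to the kind, the direct limit is denoted by $S_\xi\bV$, $\Lambda_\xi\bV$ or
$F_\xi$. It is integrable and locally simple, and its weight spaces are
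one-dimensional. Put $S_\xi\bV_*=(S_\xi\bV)^\sigma$ and
$\Lambda_\xi\bV_*=(\Lambda_\xi\bV)^\sigma$. If $\xi$ has finitely many nonzero marks,
then $S_\xi\bV$ and $\Lambda_\xi\bV$ are, up to $\Pi$, the modules $S^\mu\bV$ for a row
and for a column $\mu$.

\subsection*{Finite rank}
Let $n=2p$ be large. We place the $\delta_j$ in the middle: let $\phi$ take decreasing
values, symmetric about $0$, on
\[
\eps_1,\dots,\eps_p,\ \delta_1,\dots,\delta_{m_n},\ \eps_{p+1},\dots,\eps_n ,
\]
and write the marks of a weight in this order. Negative roots can only lower the
$\eps_1$-mark and raise the $\eps_n$-mark. By $S_n$-invariance, in a finite-dimensional
module generated by a singular vector of weight $\kappa$,
\begin{equation}\label{eq:range}
\text{every $\eps$-mark of every weight lies in $\{\kappa_n,\kappa_n+1,\dots,\kappa_1\}$.}
\end{equation}
We shall meet the following simple modules, where $\mu$ has fewer than $p$ rows.
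\begin{center}
\begin{tabular}{lll}
\toprule
 & module & highest weight\\
\midrule
(A1) & $S^\mu\bV_n$ & $(\mu_1,\dots,\mu_p\mid0,\dots,0\mid0^{(p)})$\\
(A2) & $S^\mu\bV_n^*$, \ $\mu\ne\emptyset$ & $(0^{(p)}\mid0,\dots,0\mid-\mu_p,\dots,-\mu_1)$\\
(A3) & $\Lambda^{p+a}\bV_n$, \ $a\in\Z_{\ge0}$ & $(1^{(p)}\mid a,0,\dots,0\mid0^{(p)})$\\
(A4) & $(\Lambda^{p+a}\bV_n^*)\tw1$, \ $a\in\Z_{\ge0}$ & $(1^{(p)}\mid-1,\dots,-1,-1-a\mid0^{(p)})$\\
(A5) & $F_n^{p+a}$, \ $m=1$, $a\notin\Z$ & $(1^{(p)}\mid a\mid0^{(p)})$\\
\bottomrule
\end{tabular}
\end{center}
In (A1), the standard highest weight vector is still singular, because adding
$\delta_j-\eps_i$ with $i>p$ creates a negative mark. Rows (A3) and (A5) are read off
from the monomials. Rows (A2) and (A4) follow because $\sigma$ reverses the order of the
marks of a highest weight and changes their signs.

\begin{prop}\label{prop:A}
For large $n$, every $d$-bounded simple $\g(n)$-module is, up to $\Pi$, a twist of one of
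\textup{(A1)--(A5)}, where $\mu$ is a row, is a column, or lies in a $d\times d$ square.
\end{prop}

\begin{proof}
Let $\kappa$ be the highest weight, twisted so that $\kappa_{p+1}=0$.

Suppose that $\kappa_p=0$. Lemma~\ref{lem:sign} with $s=(p\ \,p+1)$ and
$\beta=\eps_p-\delta_j$ gives $\kappa'_j=0$ for all $j$. By Lemma~\ref{lem:gl} we are in
case (A1) or (A2).

Suppose that $\kappa_p>0$. Since $d<p$, Lemma~\ref{lem:gl} gives
$\kappa=(1^{(p)}\mid\kappa'\mid0^{(p)})$. By \eqref{eq:range}, all $\eps$-marks of all
weights are $0$ or $1$. If $m=1$, then $\kappa$ occurs in (A3), (A4) or (A5). Let
$r:=m_n\ge2$. As $\kappa'$ is dominant for $\fgl(r)$, we have $\kappa'_1\ne-1$ or
$\kappa'_r\ne0$.

If $\kappa'_1\ne-1$, then $\eta=\kappa-\eps_p+\delta_1$ is a weight by \eqref{eq:test}.
Let $j\ge2$ and $\alpha=\eps_p-\delta_j$. Then $\eta+\alpha=\kappa+\delta_1-\delta_j$ is
higher than $\kappa$, and $\eta-\alpha$ has an $\eps$-mark $-1$. Neither is a weight, so
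\eqref{eq:test} gives $\kappa'_j=0$. This is case (A3). If $\kappa'_r\ne0$, the same
argument with $\eta=\kappa-\delta_r+\eps_{p+1}$ and $\alpha=\delta_j-\eps_{p+1}$ gives
$\kappa'_j=-1$ for $j<r$. This is case (A4).
\end{proof}

\subsection*{The main result}

\begin{theo}\label{thm:A}
Let $\g=\fsl(\infty|m)$ with $1\le m\le\infty$.
\begin{enumerate}
\item[(a)] Up to $\Pi$, the integrable bounded simple weight $\g$-modules are:
\begin{itemize}
\item $S^\mu\bV$ and $S^\mu\bV_*$, where $\mu$ is a partition;
\item $S_\xi\bV$, $S_\xi\bV_*$, $\Lambda_\xi\bV$ and $\Lambda_\xi\bV_*$, where $\xi$ is
admissible and has infinitely many nonzero marks;
\item $F_\xi$, where $m=1$ and $\xi$ is admissible.
\end{itemize}
In particular, they are all locally simple.
\item[(b)] None of these modules is isomorphic to its parity shift. Two of them are
isomorphic up to $\Pi$ only when they are $S^\emptyset\bV\cong S^\emptyset\bV_*\cong\C$,
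or belong to the same one of the seven families and have the same $\mu$, respectively
the same class $\xi+Q$. In those cases they are isomorphic up to $\Pi$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) The listed modules have the required properties by construction. Conversely, let
$M$, $\lambda$ and $L_n$ be as in Section~\ref{sec:general}. By Proposition~\ref{prop:A},
after replacing $M$ by $M^\sigma$ if necessary, there are infinitely many $n$ for which
$L_n\tw{-c_n}$ is, up to $\Pi$, of type (A1), (A3) or (A5) for some $c_n\in\C$. The
restriction of $\lambda-c_n\chi$ is a weight of this module. Hence
\[
\lambda_1-c_n\in\Z_{\ge0}\ \text{ and }\ \lambda'_1+c_n\in\Z_{\ge0},
\qquad\text{or else}\qquad\lambda_1-c_n\in\{0,1\}.
\]
This leaves finitely many values for $c_n$. After twisting $M$, we may therefore assume
that one of the following four statements holds, up to $\Pi$, for infinitely many $n$:
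$L_n$ is a symmetric power of $\bV_n$; $L_n$ is an exterior power of $\bV_n$; $L_n$ is
one of the $F^a_n$; $L_n\cong S^\mu\bV_n$ for one fixed $\mu$ in the $d\times d$ square.

In the first three cases $\lambda$ is admissible of the corresponding kind, and the
degree of $L_n$ is the sum of the marks of $\lambda|_{\fh(n)}$. Lemma~\ref{lem:rec} then
identifies $M$, up to $\Pi$, with $S_\lambda\bV$, $\Lambda_\lambda\bV$ or $F_\lambda$. In
the last case $\lambda$ is a weight of $S^\mu\bV$, and Lemma~\ref{lem:rec} identifies $M$
with this module up to $\Pi$. It remains to note that $F_\lambda^\sigma\tw1$ is again of
the form $F_\xi$ up to $\Pi$. Indeed, $(F^a_n)^\sigma\tw1$ has highest weight
$(1^{(p)}\mid p-a-1\mid0^{(p)})$, so Lemma~\ref{lem:rec} applies with $\xi=\chi-\lambda$.

(b) Let $Y$ and $Z$ be listed modules which are isomorphic over $\g$ up to $\Pi$. Then
$Y\cong Z\tw c$ over $\tg$ up to $\Pi$, for some $c$. The highest weights in (A1)--(A5)
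are pairwise distinct and have $\eps_{p+1}$-mark zero. So no entry of the table is a
twist of another entry, or a nontrivial twist of itself. Comparing the $n$-th members of
the chains defining $Y$ and $Z$, we find that $c=0$ and that these members coincide up
to $\Pi$ for all even $n\gg0$. This determines the family and $\mu$, except for
$\mu=\emptyset$, and the support determines $\xi+Q$. Conversely, two admissible weights
in the same coset of $Q$ give the same direct system for $n\gg0$, up to $\Pi$. Finally,
an isomorphism $Y\cong\Pi Y$ over $\g$ would have $c=0$, which is impossible because $Y$
has a one-dimensional weight space.
\end{proof}

\begin{rem}\label{rem:compare}
Let $b_n$ be the parity of the sum of the $\delta$-marks of $\xi|_{\fh(n)}$. Then
$S_\xi\bV=\varinjlim\Pi^{b_n}S^{a_n}\bV_n$, which is the module $S^\infty_{\mathcal A}\bV$
of \cite{CP20} for $\mathcal A=(a_n,b_n)$. The same holds for the other three integral
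families. Part (b) says that the isomorphism class within a family is the tail of the
unbounded sequence $\mathcal A$, as in \cite[Theorem~5.9(c)]{CP20}.

If the $\eps$-marks of $\xi$ are eventually constant, then $F_\xi$ is, up to $\Pi$, one of
the additional highest weight modules listed in \cite[Theorem~5.9(b)]{CP20} for $m=1$.
If both $0$ and $1$ occur infinitely often, then $F_\xi$ is not in that list. An example
is $\xi=\frac12\delta_1+\eps_1+\eps_3+\eps_5+\cdots$. The omission comes from
\cite[Lemma~5.5(e)]{CP20}, which does not allow a nonintegral $\delta$-mark.
\end{rem}

\subsection{The case of $\fq(\infty)$}

\begin{theo}\label{thm:q}
Up to $\Pi$, the integrable bounded simple weight $\fq(\infty)$-modules are $S^\gamma\bV$
and $S^\gamma\bV_*$, where $\gamma=(\gamma_1>\dots>\gamma_k>0)$ and $k\geq 0$. Each is
isomorphic to its parity shift if and only if $k$ is odd.
\end{theo}

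\begin{proof}
The odd diagonal matrix units $H_i$ anticommute and satisfy $H_i^2=E_{ii}$. Those $H_i$
with $\eta_i\ne0$ are therefore linearly independent in $\End M^\eta$. So every weight
$\eta$ of $M$ has at most $d^2$ nonzero marks.

Let $n$ be large and let $\kappa$ be the highest weight of $L_n$. Since $n-d>d^2$, it
follows from \eqref{eq:runs} that $\kappa$ or $\kappa^*$ is a partition $\gamma$. If
$\kappa_i=\kappa_{i+1}$, then neither of $\kappa\pm(\eps_i-\eps_{i+1})$ is a weight, by
$S_n$-invariance. The bracket of the two corresponding odd root vectors is
$E_{ii}+E_{i+1,i+1}$, so $\kappa_i=0$. Thus $\gamma$ has distinct parts, and $L_n$ is
$S^\gamma\bV_n$ or $S^\gamma\bV^*_n$ up to $\Pi$. The marks of any root add up to zero, so
$|\gamma|=|\sum\lambda_i|$ for $n\gg0$. Hence the same $\gamma$ and the same alternative
occur for infinitely many $n$, and Lemma~\ref{lem:rec} identifies $M$.

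The highest weight space of $S^\gamma\bV_n$ is a simple graded module over a Clifford
algebra on $k$ generators. It is isomorphic to its parity shift exactly when $k$ is odd.
The last assertion follows from this, Lemma~\ref{lem:rec}, and an application of $\sigma$.
\end{proof}

\subsection{The remaining cases}
Let $\g$ be orthosymplectic or $\bsp(\infty)$, and let $n=2p$ be large. Put
$\phi(\eps_i)=n+\frac32-2i$, so that
\begin{equation}\label{eq:phi}
\phi(\eps_i+\eps_j)>0\ \text{ if } i+j\le n+1,\qquad
\phi(\eps_i+\eps_j)<0\ \text{ if } i+j>n+1 .
\end{equation}
Let the $\phi(\delta_j)$ be distinct irrational numbers between $\phi(\eps_3)$ and
$\phi(\eps_2)$. The highest weight of $\bV_n$ is then $\eps_1$.

\begin{prop}\label{prop:rest}
For large $n$, every $d$-bounded simple $\g(n)$-module is, up to $\Pi$, a twist of $\C$ or
of $\bV_n$.
\end{prop}

\begin{proof}
Let $v$ be a highest weight vector and $\kappa$ its weight. We first show that, after a
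twist, $\kappa=k\eps_1$ with $k\in\Z_{\ge0}$.

Let $\g(n)=\fp(n)$. By \eqref{eq:runs}, $\kappa_1=\kappa_2$ or $\kappa_{n-1}=\kappa_n$. In
the first case Lemma~\ref{lem:sign} with $s=(1\ 2)$ and $\beta=\eps_1+\eps_n$ gives
$\kappa_1=\kappa_n$. In the second case it gives $\kappa_2=\kappa_{n-1}$, with
$s=(n-1\ \,n)$ and $\beta=\eps_2+\eps_{n-1}$. In both cases $\kappa_2=\dots=\kappa_n$, as
required.

Let $\g(n)$ be orthosymplectic. For $i\ne j$ the root $\eps_i+\eps_j$ is even, so
$\kappa_i+\kappa_j$ is an integer which is zero or has the sign given by \eqref{eq:phi}.
In particular, all $\kappa_i$ lie in $\frac12\Z$, and
\[
\kappa_1\ge-\kappa_n\ge\kappa_2\ge\kappa_n,\qquad
\kappa_p+\kappa_{p+1}\ge0\ge\kappa_p+\kappa_{p+2}.
\]
If $\kappa_n=0$, then $\kappa_2=\dots=\kappa_n=0$. Otherwise $\kappa_1>0>\kappa_n$. Either
run of equal marks in \eqref{eq:runs} would contain $\kappa_p,\kappa_{p+1},\kappa_{p+2}$
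and so consist of zeros, whereas it also contains $\kappa_1$ or $\kappa_n$. Hence
$\kappa_1-\kappa_n\le1$ and all $\kappa_i$ equal $\pm\frac12$. Since
$\kappa_3+\kappa_4\ge0$, we get $\kappa_2=\kappa_3=\frac12$.

In either case $\kappa_2=\kappa_3$, and Lemma~\ref{lem:sign} with $s=(2\ 3)$ and
$\beta=\eps_2-\delta_j$ gives $\kappa'_j=-\kappa_2$ for all $j$. If $\kappa_2=\frac12$, the
$\eps_i$ belong to the orthogonal summand. Then $2\delta_1$ is an even root and
$\kappa'_1\in\Z$, a contradiction. Hence $\kappa=k\eps_1$.

It remains to exclude $k\ge2$, which we do for all the superalgebras at once. The vector
$X_{-\eps_1-\eps_n}v$ is nonzero, because $X_{\eps_1+\eps_n}v=0$ and
$\kappa(h_{\eps_1+\eps_n})\ne0$. Its weight is $(k-1)\eps_1-\eps_n$, so by
$\fsl(2)$-theory
\[
w:=E_{21}X_{-\eps_1-\eps_n}v\ne0 .
\]
For $2\le i<j\le n$, the operator $E_{ij}$ commutes with both factors and kills $v$. So
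$w$ is a singular vector of weight $\eps_2-\eps_n$ for the copy of $\fsl(n-1)$ on the
indices $2,\dots,n$. It generates the adjoint module, whose zero weight has multiplicity
$n-2>d$. This is a contradiction.
\end{proof}

\begin{theo}\label{thm:rest}
Let $\g$ be orthosymplectic or $\bsp(\infty)$. The integrable bounded simple weight
$\g$-modules are $\C$, $\Pi\C$, $\bV$ and $\Pi\bV$. In particular, they are locally simple.
\end{theo}

\begin{proof}
For large $n$, Proposition~\ref{prop:rest} shows that $L_n$ is $\C\tw{c_n}$ or
$\bV_n\tw{c_n}$ up to $\Pi$. Twists matter only for $\fp(n)$, and there
$\lambda_1-c_n\in\{0,\pm1\}$. After twisting $M$, we may thus assume that, up to $\Pi$,
either $L_n\cong\C$ for infinitely many $n$ or $L_n\cong\bV_n$ for infinitely many $n$.
Then $\lambda$ is a weight of $\C$ or of $\bV$ respectively, and Lemma~\ref{lem:rec}
applies.
\end{proof}

\section{The category of integrable bounded weight modules}\label{sec:cat}

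In this section $\g\ne\fsl(\infty|1),\fq(\infty)$. We use the semisimplicity of
polynomial modules: a finite-dimensional weight $\fgl(n|m)$-module is semisimple if all
marks of all its weights lie in $\Z_{\ge0}$ \cite[Section~3.2]{CW12}.

\begin{lem}\label{lem:ss}
For large $n$, every $d$-bounded $\g(n)$-module is semisimple.
\end{lem}

\begin{proof}
Otherwise some subquotient $E$ is a nonsplit extension of two simple modules $L$ and
$L'$. Then
\begin{equation}\label{eq:link}
\text{some weight of $L$ equals a weight of $L'$ or differs from one by a root,}
\end{equation}
since otherwise the weight space decomposition would split $E$.

\emph{Type $A$.} Label the factors so that the highest weight $\kappa$ of $L$ maximizes
$\phi$ on $\Supp E$. Twists and $\sigma$ preserve this property, the latter by the
symmetry of $\phi$. So we may assume that $L$ is of type (A1) or (A3). Replacing $E$ by
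$(E^*)^\sigma$ if necessary, we may also assume that $L$ is the quotient. A homogeneous
vector $v\in E^\kappa$ outside the submodule is singular and generates $E$. By
\eqref{eq:range}, all $\eps$-marks in $E$ lie in $\Z_{\ge0}$. We obtain a contradiction by
showing that the $\delta$-marks do too.

In case (A1), $v$ is killed by $\fgl(m_n)$. It is also killed by every
$X_{\eps_i-\delta_j}$: for $i\leq p$ the root is positive, and for $i>p$ the weight
$\kappa+\eps_i-\delta_j$ is $S_n$-conjugate to $\kappa+\eps_p-\delta_j$. The claim follows
from the PBW theorem.

In case (A3), all $\eps$-marks in $E$ are $0$ or $1$. By Proposition~\ref{prop:A}, $L'$ is
$\Lambda^b\bV_n$ or $(\Lambda^b\bV_n^*)\tw1$ up to $\Pi$, for some $b\geq 0$. In the second
module every $\delta$-mark of every weight is negative, which contradicts \eqref{eq:link}
because $m_n\ge2$. So $L'$ is the first module, and the claim holds.

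\emph{The remaining cases.} By Proposition~\ref{prop:rest} and \eqref{eq:link}, after one
twist each of $L$, $L'$ is $\C$ or $\bV_n$ up to $\Pi$. They are not both trivial, since
$\g(n)$ would then act by zero. Replacing $E$ by $E^*$ if necessary, we may assume that the
quotient is $\bV_n$ up to $\Pi$. Then $E$ is generated by a homogeneous vector $v$ of
weight $\eps_1$. No other weight of $E$ has a positive $\eps_1$-mark, so $X_\alpha v=0$
unless $\alpha$ has a negative $\eps_1$-mark. By the PBW theorem, $E^{\eps_1}=\C v$, and
hence the submodule is trivial. For the same reason, $E^0$ is spanned by $X_{-\eps_1}v$ if
$-\eps_1$ is a root, and is zero otherwise. But $-\eps_1$ is a root only if
$\bV_n^0\ne0$. So $\dim E^0\le\dim\bV_n^0$, which leaves no room for the submodule.
\end{proof}

\begin{theo}\label{thm:ss}
If $\g\ne\fsl(\infty|1),\fq(\infty)$, every integrable bounded weight $\g$-module is
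semisimple.
\end{theo}

\begin{proof}
We may assume that the support of the module $M$ lies in one coset of $Q$. Let
$\lambda\in\Supp M$. For large $n$ the module $M_n$ is semisimple by Lemma~\ref{lem:ss},
so $M^\lambda$ is semisimple over $\bU^0_n$. For $n\gg0$ the algebras $\bU^0_n$ and $\bU^0$
have the same image in $\End M^\lambda$. Hence $M^\lambda$ is a sum of subspaces $W$ that
are simple over $\bU^0_n$ for all $n\gg0$. For such $n$, if $n$ is also large,
$\bU(\g(n))W$ is semisimple and each of its simple summands has a nonzero
$\lambda$-weight space, so it is simple. Thus $\bU(\tg)W$ is simple, and $M$ is a sum of
simple modules.
\end{proof}

\begin{rem}
The theorem fails for $\fsl(\infty|1)$. Fix $k\ge0$ and consider the monomials of degree
$k$ in the odd variables $x_{\eps_i}$ and in $x_{\delta_1}^{\pm1}$. They span an integrable
module of length two with one-dimensional weight spaces. Its only nonzero proper
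submodule is $\Lambda^k\bV$ up to $\Pi$. So every $\Lambda^k\bV$ lies in a nontrivial
block, and the list of blocks in \cite[Corollary~6.8]{CP20} also needs to be enlarged.
\end{rem}

\end{document}
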